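\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\zt}{\zeta}
\newcommand{\zbar}{\overline{z}}
\newcommand{\unal}{\mathscr{A}}
\newcommand{\Leb}{\mathfrak{m}}
\newcommand{\Dsc}{\overline{D}}
\newcommand{\smoo}{\mathcal{C}}
\newcommand{\cplx}{\mathbb{C}}
\newcommand{\srf}{\mathcal{S}}

\begin{document}

\title[Approximation near degenerate CR singularities]{Polynomial approximation near degenerate
CR singularities: short proofs of two theorems of Bharali}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{CR singularity, polynomial approximation, polynomially convex, uniform algebra}
\subjclass[2020]{Primary 30E10, 32E20, 46J10}

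\begin{abstract}
When do $z$ and one further function generate all continuous functions on a closed disc?
Bharali gave two sufficient conditions: a sector condition for continuous functions, and a
condition on the leading terms of a function $\Phi$ whose graph has a degenerate CR singularity.
The second yields local polynomial convexity of the graph. We give short, self-contained proofs
of both theorems, under weaker hypotheses. The main point is that the algebra generated by $z$
and $\Phi$ contains an explicit small Lipschitz perturbation of $\zbar$. Branched coverings,
Kallin's lemma and Mergelyan's theorem are then unnecessary.
\end{abstract}
\maketitle

\section{Introduction and statement of results}\label{S:intro}

Let $\Dsc\subset\cplx$ be a closed disc, let $F\in\smoo(\Dsc)$ be complex-valued, and write
$[z,F]_{\Dsc}$ for the uniform closure on $\Dsc$ of the polynomials in $z$ and $F$. For which
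$F$ is this algebra all of $\smoo(\Dsc)$? Whenever it is, the graph $K\subset\cplx^2$ of $F$ is
{\bf polynomially convex}: for each $x\notin K$, some holomorphic polynomial $P$ satisfies
$|P(x)|>\sup_K|P|$. Wermer \cite{We} showed that $[z,F]_{\Dsc}=\smoo(\Dsc)$ if $F=\zbar+R$, where
$|R(z)-R(\zt)|<|z-\zt|$ for $z\neq\zt$. Preskenis \cite{Pr} treated differentiable $F$ with
countable fibres and ${\rm Re}\,F_{\zbar}\geq|F_z|$. Bharali \cite{B06} proved two further
theorems, and the purpose of this note is to simplify the proofs of both.
\smallskip

We denote planar Lebesgue measure by $\Leb$. An {\bf open sector} is a set
$\{re^{i\theta}:r>0,\ \theta\in I\}$, where $I$ is an open interval of length less than $2\pi$.
The first result is \cite[Theorem 1.1]{B06}, except that the fibres, which are at most countable
there, need only be null sets here.

\begin{theorem}\label{T:uaprx}
Let $F\in\smoo(\Dsc)$, and let $E\subset\Dsc$ satisfy $\Leb(E)=0$. Assume that for every
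$\zt\in\Dsc\setminus E$ we have $\Leb(F^{-1}\{F(\zt)\})=0$, and there is an open sector $S_\zt$
with
\[
(z-\zt)\{F(z)-F(\zt)\}\in S_\zt\qquad\forall z\in\Dsc\setminus F^{-1}\{F(\zt)\}.
\]
Then $[z,F]_{\Dsc}=\smoo(\Dsc)$.
\end{theorem}

The second result concerns a {\bf CR singularity} of a real surface in $\cplx^2$, that is, a point
whose tangent plane is a complex line. If the surface has contact of order $2$ with this line,
local polynomial convexity fails at elliptic points, by Bishop \cite{Bi65}, and holds at
hyperbolic points, by Forstneri\v{c} and Stout \cite{FS}. If the order of contact is $k>2$, the
singularity is called {\bf degenerate}. Bharali's condition for this case asks that one monomial
$z^{k-M}\zbar^M$, with $M>k/2$, dominate the other non-holomorphic terms of degree $k$.
\smallskip

For a $\smoo^1$ function $\phi$ put $\|\nabla\phi\|:=|\phi_z|+|\phi_{\zbar}|$. This is the
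operator norm of the real differential of $\phi$.

\begin{theorem}\label{T:pcvx}
Let $k>2$, and let $\srf$ be the graph, over a neighbourhood of $0\in\cplx$, of
\[
\Phi(z)=\sum_{j=0}^kC_jz^{k-j}\zbar^j+G(z),
\]
where $G$ is of class $\smoo^1$ and
\begin{equation}\label{E:rem}
G(0)=0,\qquad\|\nabla G(z)\|=o(|z|^{k-1})\quad\text{as $z\to0$}.
\end{equation}
Let $M$ be an integer with $k/2<M\leq k$ and $C_M\neq0$, and set
\[
\tau(z):=\sum_{1\leq j\leq k,\ j\neq M}\frac{C_j}{C_M}\left(\frac{\zbar}{z}\right)^{j-M},
\qquad z\neq0.
\]
Assume that
\begin{equation}\label{E:hyp}
M|\tau(\zt)|+\|\nabla\tau(\zt)\|<M\qquad\text{whenever $|\zt|=1$}.
\end{equation}
Then, for all sufficiently small $\eps>0$, we have $[z,\Phi]_{\Dsc}=\smoo(\Dsc)$ on
$\Dsc=\{|z|\leq\eps\}$, and $\srf\cap\{(z,w):|z|\leq\eps\}$ is polynomially convex.
\end{theorem}

\begin{remark}\label{R:compare}
Theorem~\ref{T:pcvx} contains \cite[Theorem 1.2]{B06}. Our $\tau$ is the function $\tau_M$ of that
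paper. If $a$ and $b$ are the maxima of $|\tau|$ and $\|\nabla\tau\|$ on the unit circle, the
hypotheses there are
\[
a<\frac{\tan\{\pi/(2M-k)\}}{1+\tan\{\pi/(2M-k)\}}
\qquad\text{and}\qquad ka+\frac{b}{1-a}<2M-k,
\]
the first bound being read as $1$ when $2M-k=2$. From the first inequality we need only $a<1$.
The second then gives \eqref{E:hyp}, because
\[
Ma+b\ \leq\ ka+\frac{b}{1-a}\ <\ 2M-k\ \leq\ M.
\]
In particular, the case $2M-k=1$, in which the first inequality never holds, is now included.

As for the remainder, in \cite{B06} the surface is smooth and $G=O(|z|^{k+1})$. So $G$ is smooth
and its $k$-jet at $0$ vanishes, which gives \eqref{E:rem}; class $\smoo^k$ is enough for this.
The estimates in \cite{B06} use the stronger bound $\|\nabla G\|=O(|z|^k)$. Some control of
$\nabla G$ is necessary: see Remark~\ref{R:rem}.
\end{remark}

\section{Some remarks on the method}\label{S:method}

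The proof of Theorem~\ref{T:uaprx} follows Wermer's scheme \cite{We}, which builds on Bishop
\cite{Bi59} and is also followed in \cite{B06}: one shows that the Cauchy transform of an
annihilating measure vanishes almost everywhere. This requires approximating $1/u$ for a function
$u$ with values in a sector. In \cite{B06} this is done with a special sequence of functions and
Mergelyan's theorem. We use $1/(u+t)$, $t>0$. That device is standard for half-planes (compare the
treatment of Wermer's theorem in \cite{AW}), and it works in every sector.
\smallskip

The larger saving is in Theorem~\ref{T:pcvx}. The proof in \cite{B06} lifts $\srf$ through a
branched covering to $2M-k$ graphs and proves approximation on each of them. It then joins the
graphs by Kallin's lemma and descends by averaging. Coverings and Kallin's lemma are also the
method of the recent paper \cite{GKM}. Another approach to such graphs, due to Dieu and Chi
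\cite{DC} and developed in \cite{B11,CT}, controls the hull by plurisubharmonic functions, after
which approximation requires a further theorem. We work inside the algebra instead. Put
$H:=(\Phi-C_0z^k)/C_M$ and
\begin{equation}\label{E:idea}
F:=\frac{(z^{2M-k}H)^{1/M}}{z}.
\end{equation}
If $H=z^{k-M}\zbar^M$, then $F=\zbar$. In general we show that:
\begin{itemize}
\item $F\in[z,\Phi]_{\Dsc}$, because $z^{2M-k}H$ has values in a half-plane and $2M-k\geq1$;
\item $\|\nabla(F-\zbar)\|<1$, so that $F$ satisfies Wermer's condition.
\end{itemize}

No novelty is claimed for the use of roots as such. When $M=k$, the graph of $F$ is, up to a
constant factor, one of Bharali's lifted graphs. The idea of exploiting a nearly positive product
of generators belongs to the work of Minsker \cite{Mi} and de Paepe \cite{dP} on the algebra
generated by $z^m$ and $\zbar^n$ and on its perturbations. Division by means of $1/(u+t)$ is also
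used in \cite{CT}. Our contribution is the choice \eqref{E:idea}, together with the observation
that it makes the covering, and with it the tangent condition, superfluous.
\smallskip

Apart from basic measure theory and functional analysis, we use two classical results.
\emph{Weierstrass's theorem} says that the polynomials in $z$ and $\zbar$ are dense in
$\smoo(\Dsc)$. \emph{Runge's theorem} says that a function holomorphic near a compact set
$L\subset\cplx$ with connected complement is a uniform limit of polynomials on $L$. The latter
enters only through the next lemma. All powers are principal, and for $0<\alpha\leq\pi/2$ we write
\[
\Gamma_\alpha:=\{re^{i\theta}:r\geq0,\ |\theta|\leq\pi-\alpha\}.
\]

\begin{lemma}\label{L:shift}
Let $\unal$ be a closed subalgebra of $\smoo(\Dsc)$ containing the constants, and let $u\in\unal$
take its values in $\Gamma_\alpha$. Then, for all $t>0$ and $s\in\mathbb{R}$,
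\[
(u+t)^s\in\unal\qquad\text{and}\qquad|u+t|\geq|u|\sin\alpha.
\]
\end{lemma}

\begin{proof}
The compact set $L:=\{w\in\Gamma_\alpha:|w|\leq\sup|u|\}$ is star-shaped, so its complement is
connected. The function $(w+t)^s$ is holomorphic off $(-\infty,-t]$, hence near $L$. Approximate
it by polynomials on $L$ and substitute $w=u$. The inequality holds because each
$w\in\Gamma_\alpha$ is at distance at least $|w|\sin\alpha$ from the negative real axis.
\end{proof}

\section{The proof of Theorem \ref{T:uaprx}}\label{S:uaprx}

After a translation, $\Dsc$ is centred at $0$. Put $\unal:=[z,F]_{\Dsc}$. By Weierstrass's
theorem it suffices to prove that $\zbar\in\unal$. By the Hahn--Banach and Riesz theorems, this
amounts to showing that $\int\zbar\,d\mu=0$ for every complex Borel measure $\mu$ on $\Dsc$ that
annihilates $\unal$. Fix such a $\mu$.
\smallskip

Every fibre of $F$ is $\Leb$-null, since it either lies in $E$ or passes through a point outside
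$E$. The fibres are disjoint, so at most countably many of them have positive $|\mu|$-measure.
Also, $1/(z-\zt)$ is integrable on $\Dsc\times\Dsc$ with respect to $|\mu|\times\Leb$, because
$1/|\zt|$ is locally $\Leb$-integrable. Hence $\Leb$-almost every $\zt\in\Dsc$ satisfies
\[
\zt\notin E,\qquad|\mu|(F^{-1}\{F(\zt)\})=0,\qquad\int\frac{d|\mu|(z)}{|z-\zt|}<\infty.
\]
Fix such a $\zt$. Choose $\alpha$ and a unimodular $\lambda$ with
$\lambda S_\zt\subset\Gamma_\alpha$. The function
\[
u(z):=\lambda(z-\zt)\{F(z)-F(\zt)\}
\]
belongs to $\unal$, has values in $\Gamma_\alpha$, and is non-zero $|\mu|$-almost everywhere. By
Lemma~\ref{L:shift}, for every $t>0$,
\[
0=\int\frac{\lambda\{F(z)-F(\zt)\}}{u(z)+t}\,d\mu(z)
=\int\frac{u(z)}{u(z)+t}\,\frac{d\mu(z)}{z-\zt},
\]
and $|u/(u+t)|\leq1/\sin\alpha$. Letting $t\to0$, dominated convergence gives
$\int(z-\zt)^{-1}d\mu(z)=0$.
\smallskip

The mean of $\zt\mapsto1/(z-\zt)$ over the circle $|\zt|=r$ is $1/z$ if $r<|z|$, and $0$ if
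$r>|z|$. Thus $\int_{\Dsc}(z-\zt)^{-1}d\Leb(\zt)=\pi\zbar$ for all $z\in\Dsc$. By Fubini's theorem,
\[
\pi\int\zbar\,d\mu(z)=\int_{\Dsc}\left\{\int\frac{d\mu(z)}{z-\zt}\right\}d\Leb(\zt)=0,
\]
as required.\qed

\section{The proof of Theorem \ref{T:pcvx}}\label{S:pcvx}

Let $H:=(\Phi-C_0z^k)/C_M$. Then $H(0)=0$, and for $z\neq0$,
\[
H=z^{k-M}\zbar^M(1+\sigma),\qquad\text{where}\quad\sigma:=\tau+\frac{G}{C_Mz^{k-M}\zbar^M}.
\]
By \eqref{E:rem} we have $G=o(|z|^k)$, and both $\sigma-\tau$ and $|z|\,\|\nabla(\sigma-\tau)\|$
tend to $0$ as $z\to0$. The function $M|\tau|+|z|\,\|\nabla\tau\|$ is constant on rays from the
origin, and its maximum is less than $M$ by \eqref{E:hyp}. So, for all small $\eps>0$,
\begin{equation}\label{E:sigma}
|z|\,\|\nabla\sigma\|<M(1-|\sigma|)\qquad\text{for $0<|z|\leq\eps$}.
\end{equation}
In particular $|\sigma|<1$ there. Let $\Dsc:=\{|z|\leq\eps\}$ and $\unal:=[z,\Phi]_{\Dsc}$, and
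define
\[
F(z):=\zbar\,(1+\sigma(z))^{1/M}\quad(z\neq0),\qquad F(0):=0.
\]
Since $|F(z)|\leq2|z|$, the function $F$ is continuous on $\Dsc$.
\medskip

\noindent{\bf Step I:} {\em $F$ belongs to $\unal$.}
\smallskip

The function $u:=z^{2M-k}H$ lies in $\unal$ and equals $|z|^{2M}(1+\sigma)$ for $z\neq0$. Hence
its values lie in the half-plane $\Gamma_{\pi/2}$, and $F=u^{1/M}/z$ for $z\neq0$. As $2M-k\geq1$,
Lemma~\ref{L:shift} shows that
\[
F_t:=z^{2M-k-1}H\,(u+t)^{(1/M)-1}\in\unal\qquad\forall t>0.
\]
We have $F_t(0)=0$, and
\[
F_t=F\cdot\frac{u^{1-(1/M)}}{(u+t)^{1-(1/M)}}\qquad\text{for $z\neq0$}.
\]
As $t\to0$, the last quotient tends to $1$ uniformly on each annulus $0<\delta\leq|z|\leq\eps$. Its
modulus is at most $1$ by Lemma~\ref{L:shift}, so $|F_t-F|\leq4\delta$ for $|z|\leq\delta$.
Therefore $F_t\to F$ uniformly on $\Dsc$, and $F\in\unal$.
\medskip

\noindent{\bf Step II:} {\em $\unal=\smoo(\Dsc)$.}
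\smallskip

Let $R:=F-\zbar$. For $0<|z|\leq\eps$,
\[
|(1+\sigma)^{1/M}-1|\leq\int_0^1\frac{|\sigma|}{M}\,(1-x|\sigma|)^{(1/M)-1}\,dx
=1-(1-|\sigma|)^{1/M}.
\]
Applying the product rule to $R=\zbar\,\{(1+\sigma)^{1/M}-1\}$, and then \eqref{E:sigma}, we get
\[
\|\nabla R\|\ \leq\ 1-(1-|\sigma|)^{1/M}+\frac{|z|\,\|\nabla\sigma\|}{M}\,(1-|\sigma|)^{(1/M)-1}
\ <\ 1.
\]
Let $z\neq\zt$ be points of $\Dsc$. The function $R$ is continuous on the segment joining them,
and this bound holds at all but at most one point of the segment. Integration gives
$|R(z)-R(\zt)|<|z-\zt|$, so
\[
{\rm Re}\,[(z-\zt)\{F(z)-F(\zt)\}]\ \geq\ |z-\zt|^2-|z-\zt|\,|R(z)-R(\zt)|\ >\ 0.
\]
Thus $F$ is injective, and Theorem~\ref{T:uaprx} applies with $E=\emptyset$ and every $S_\zt$ equal
to the open right half-plane. By Step I, $\unal\supset[z,F]_{\Dsc}=\smoo(\Dsc)$.
\medskip

\noindent{\bf Step III:} {\em The graph $K$ of $\Phi$ over $\Dsc$ is polynomially convex.}
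\smallskip

This deduction is standard. Suppose that $x\in\cplx^2$ satisfies $|P(x)|\leq\sup_K|P|$ for all
holomorphic polynomials $P$. These are dense in $\smoo(K)$ by Step II, so $P\mapsto P(x)$ extends
to a non-zero multiplicative linear functional on $\smoo(K)$. Every such functional is evaluation
at some $y\in K$. Applying it to the two coordinate functions gives $x=y\in K$.\qed
\medskip

We end with two remarks, neither of which is needed for the proofs.

\begin{remark}\label{R:rem}
The smoothness of $\srf$ in \cite{B06}, or a substitute such as \eqref{E:rem}, cannot be omitted:
the conditions $G\in\smoo^1$ and $G=O(|z|^{k+1})$ alone do not suffice. Let $a_n:=4^{-n}$, and let
$\chi$ be a smooth function that is supported in $\{|z|<2\}$ and equals $1$ on $\{|z|\leq1\}$. Put
\[
G(z):=\sum_{n\geq1}\chi\left(\frac{z-a_n}{a_n^2}\right)\left(a_n^k-\zbar^k+|z-a_n|^{2k}\right).
\]
The terms have disjoint supports. The $n$th term is $O(a_n^{k+1})$ and its gradient is
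$O(a_n^{k-1})$. Hence $G\in\smoo^1$, $G=O(|z|^{k+1})$ and $\|\nabla G\|=O(|z|^{k-1})$. For
$\Phi:=\zbar^k+G$ and $M=k$ we have $\tau\equiv0$. However, $\Phi=a_n^k+|z-a_n|^{2k}$ when
$|z-a_n|\leq a_n^2$. So the graph contains the boundary, but not the centre, of the analytic disc
$\{|z-a_n|\leq a_n^2,\ w=a_n^k+a_n^{4k}\}$. By the maximum principle, both conclusions of
Theorem~\ref{T:pcvx} fail for every $\eps$.
\end{remark}

\begin{remark}
Step I works whenever $u$ has values in some $\Gamma_\alpha$, the bound $1$ on the quotient being
replaced by $1/\sin\alpha$. For example, let $\Phi=(\zbar+cz)^k+G$, where $|c|<\sin(\pi/k)$ and $G$
satisfies \eqref{E:rem}. Since $|\arg(1+cz/\zbar)|\leq\arcsin|c|<\pi/k$, the function
$u:=z^k\Phi$ has values in some $\Gamma_\alpha$ near $0$. Moreover,
\[
F:=\frac{u^{1/k}}{z}=(\zbar+cz)\left\{1+\frac{G}{(\zbar+cz)^k}\right\}^{1/k}
\]
satisfies $\|\nabla(F-\zbar)\|=|c|+o(1)<1$ near $0$. The conclusions of Theorem~\ref{T:pcvx} follow
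as before. For remainders satisfying \eqref{E:rem}, this recovers the theorem of Gorai, Karak and
Mondal \cite{GKM} that the surface $w=(z+t\zbar)^k+o(|z|^k)$ is locally polynomially convex at the
origin when $t>1/\sin(\pi/k)$.
\end{remark}

\end{document}
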